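# The Zariski–Nagata theorem in mixed characteristic from one Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Stefani, Grifo and Jeffries described the symbolic powers of primes in essentially smooth algebras over $\mathbb Z$ or a discrete valuation ring, using differential operators and a $p$-derivation. We give a short, self-contained proof of their theorem in its full generality. If $f$ lies in the $n$th mixed differential power of $Q$, then induction and Taylor's formula show that, modulo $Q^nR_Q$, it is zero or a unit times a power of $p$. The $p$-derivation excludes the second possibility. The proof uses no Kähler differentials, no principal parts, and no localization of differential operators.

## 1. The theorem

Rings are commutative. Let $R$ be an $A$-algebra and $Q$ a prime of $R$. The *symbolic power* $Q^{(n)}$ is the preimage of $Q^nR_Q$ in $R$. We put $Q^{(n)}=R$ for $n\le 0$.

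The $R$-modules $D^b=D^b_{R|A}$ of *differential operators of order at most $b$* are defined by $D^{-1}=0$ and
$$D^b=\{\partial\in\operatorname{End}_A(R): [\partial,r]\in D^{b-1}\text{ for all }r\in R\}.$$
The identity $[\partial\partial',r]=\partial[\partial',r]+[\partial,r]\partial'$ gives $D^b\circ D^c\subseteq D^{b+c}$ by induction.

Let $p$ be a prime number that is a nonzerodivisor on $R$. Following Joyal and Buium, a *$p$-derivation* is a map $\delta:R\to R$ such that $\phi(x)=x^p+p\delta(x)$ is a ring homomorphism. We write $\delta^a$ for its $a$-fold iterate, with $\delta^0=\mathrm{id}$.

The algebra $R$ is *formally smooth* if every $A$-algebra map $R\to E/J$, with $J$ a nilpotent ideal of an $A$-algebra $E$, lifts to $E$. It is *essentially smooth* if it is also a localization of a finitely generated $A$-algebra.

**Theorem 1** (De Stefani–Grifo–Jeffries [DGJ1, Theorems 3.9 and 3.23]). *Let $R$ be essentially smooth over $A$, let $Q$ be a prime of $R$ with residue field $K=R_Q/QR_Q$, and let $n\ge1$.*

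**(a)** *Suppose that $A$ is $\mathbb Z$ or a DVR of mixed characteristic, and that $Q\cap A=0$. Then*
$$Q^{(n)}=\{f\in R:\ \partial f\in Q\text{ for all }\partial\in D^{n-1}\}.$$

**(b)** *Suppose that $A$ is $\mathbb Z$ or a DVR with uniformizer $p$, that $p\in Q$, and that $K$ is separable over $A/pA$. Then, for every $p$-derivation $\delta$ on $R$,*
$$Q^{(n)}=\{f\in R:\ \delta^a(\partial f)\in Q\text{ for all }a,b\ge 0\text{ with }a+b<n\text{ and all }\partial\in D^b\}.$$

These are the general forms of Theorems A and B of [DGJ1]. Part (b) is the main result there.

### Previous proofs

The theorem over a field goes back to Zariski and Nagata. See [DDGHN, Proposition 2.14], [BJN, Proposition 10.1] and [CR, Theorem 4.6] for modern proofs and extensions.

The only earlier proof of (b) in this generality that I know is the original one. It has four stages (numbers refer to [DGJ1]).

1. The differential, $p$-differential and mixed differential powers are shown to be $Q$-primary ideals containing $Q^n$ (3.2, 3.13, 3.19).
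2. All three are shown to commute with localization. This uses finiteness and localization theorems for modules of principal parts (3.4, 3.5, 3.16, 3.20).
3. The differentials of local parameters are extended to a basis of $\Omega_{R_Q|A}$, and the structure theorem [EGA, 16.11.2] supplies operators dual to their monomials (2.1, 2.3).
4. A leading-monomial computation settles the local case (3.3, 3.22).

Part (a) is deduced separately from the theorem over a field.

The same authors later removed the separability hypothesis for polynomial rings over a field or a complete unramified DVR, by allowing all $\mathbb Z$-linear operators [DGJ2]. That work also relies on the primary property, localization and principal parts.

### What is new

The contribution of this note is the proof in Section 2. It treats (a) and (b) together and eliminates stages 2, 3 and 4. From stage 1 it keeps only the elementary estimates on orders of vanishing, which are reproved below. It does not even need to know that the right-hand sides in Theorem 1 are ideals.

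Beyond basic ring theory, it quotes one fact. A finitely generated separable field extension has a separating transcendence basis [Mat, Theorem 26.2], and the remaining finite separable extension has a primitive element.

The auxiliary constructions are classical. Lemma 2 is the usual way to obtain higher derivations from formal smoothness, and Lemma 3 is an easy case of Cohen's construction of coefficient rings [Co]. In equal characteristic, Taylor expansion over a coefficient field is also a known tool: compare [DGJ2, Lemma 3.1], where it gives a left inverse to the universal differential operator.

The new step is the induction leading to equation (2) below. It places $f$ itself in a coefficient ring, and it requires no compatibility between that ring, the differential operators and $\delta$.

Section 3, which is not needed for Theorem 1, shows that the same proof works without any finiteness hypothesis. It also recovers Theorems A and B of [DGJ2].

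## 2. The proof

In case (a), **put $p=0$ and $\delta=0$**, with $p^0=1$ and $\delta^0=\mathrm{id}$. In both cases we then have $Q\cap A=pA$, and $K$ is a finitely generated separable extension of $k=\operatorname{Frac}(A/pA)$. (In case (a), $k$ has characteristic zero.) In both cases the claim is that $Q^{(n)}$ equals the set
$$M_n=\{f\in R:\ \delta^a(\partial f)\in Q\text{ whenever }\partial\in D^b\text{ and }a+b<n\}.$$
Write $S=R_Q$ and $\mathfrak m=QS$. We use the same letter for an element of $R$ and its images in $S$ and $S/\mathfrak m^n$.

Choose generators $x=(x_i)$ of $R$ as an $A$-algebra, possibly infinitely many. Let $X=(X_i)$ and $T=(T_i)$ be corresponding variables. Multi-indices have finite support.

The first lemma is the only place where formal smoothness is used. For a polynomial ring it is the ordinary Taylor formula, with $F=f$.

**Lemma 2.** *Fix $n\geq 1$. There are operators $\partial_\alpha\in D^{|\alpha|}$ for $|\alpha|<n$, with $\partial_0=\mathrm{id}$, such that for each $f\in R$ some polynomial $F\in A[X]$ satisfies*
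$$F(x+T)\equiv\sum_{|\alpha|<n}\partial_\alpha(f)\,T^\alpha \pmod{(T)^n}\quad\text{in }R[T].\tag{1}$$

*Proof.* Write $R=A[X]/I$. By formal smoothness, the surjection $A[X]/I^n\to R$ has an $A$-algebra section $\sigma$. The substitution $X\mapsto x+T$ sends $I$ into $(T)$, so we obtain an $A$-algebra map
$$R\xrightarrow{\ \sigma\ }A[X]/I^n\longrightarrow R[T]/(T)^n.$$
Write it as $f\mapsto\sum\partial_\alpha(f)T^\alpha$. Then (1) holds for any representative $F$ of $\sigma(f)$, and $\partial_0(f)=F(x)=f$. Since the map is multiplicative,
$$[\partial_\alpha,r]=\sum_{\beta+\gamma=\alpha,\ \beta\ne0}\partial_\beta(r)\,\partial_\gamma .$$
Hence $\partial_\alpha\in D^{|\alpha|}$ by induction on $|\alpha|$. ∎

The second lemma is the only place where separability is used.

**Lemma 3.** *The ring $B=S/\mathfrak m^n$ has an $A$-subalgebra $C$ that maps onto $K$ and in which every nonzero element is $up^t$, with $u$ a unit and $0\le t<n$.*

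*Proof.* Write $K=k(\bar z)(\bar\theta)$, where $\bar z=(\bar z_1,\dots,\bar z_r)$ is algebraically independent over $k$ and $\bar\theta$ is separable algebraic over $k(\bar z)$. Lifting $\bar z$ to $B$ gives a map $A[Z]\to B$ whose composite with $B\to K$ has kernel $pA[Z]$. So $B$ is an algebra over the localization $\Lambda=A[Z]_{(p)}$, and $\Lambda/p\Lambda=k(\bar z)$.

Lift the minimal polynomial of $\bar\theta$ to $g\in\Lambda[Y]$. The root $\bar\theta$ is simple and $\mathfrak mB$ is nilpotent. Therefore Newton's iteration $\theta\mapsto\theta-g(\theta)/g'(\theta)$ turns any lift of $\bar\theta$ into a root $\theta\in B$ of $g$ in finitely many steps.

Let $C$ be the image of the map $\Lambda[Y]/(g)\to B$ sending $Y$ to $\theta$. Since $\Lambda[Y]/(p,g)=K$, the map $C\to K$ is onto with kernel $pC$. As $p^n=0$ in $B$, the elements of $C\setminus pC$ are units. Write a nonzero element of $C$ as $up^t$ with $u\in C$ and $t$ maximal. Then $t<n$ and $u$ is a unit. ∎

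The third lemma collects the elementary estimates (compare [DGJ1, 3.2 and 3.13]).

In case (b) we first extend $\delta$ to $S$. Since $\phi(s)\equiv s^p \pmod Q$, the map $\phi$ preserves $R\setminus Q$ and so extends to $S$. It still induces the Frobenius modulo $p$, and $p$ is a nonzerodivisor on $S$. Thus $\delta(y)=(\phi(y)-y^p)/p$ defines the extension. In case (a) we take $\delta=0$ on $S$.

**Lemma 4.**

1. *If $\partial\in D^b$, then $\partial(Q^{(j)})\subseteq Q^{(j-b)}$ for all $j\ge0$.*
2. *If $j\ge0$ and $g\equiv g'\pmod{\mathfrak m^{j+1}}$ in $S$, then $\delta(g)\equiv\delta(g')\pmod{\mathfrak m^{j}}$. In particular, $\delta(\mathfrak m^{j+1})\subseteq\mathfrak m^j$, since $\delta(0)=0$.*
3. *If $u\in S$ is a unit and $up^t\neq0$, then $\delta^t(up^t)$ is a unit.*

*Proof.* (1) Induct on $j+b$, the cases $j=0$ and $b=-1$ being trivial. For $r\in Q$ and $y\in Q^{j-1}$, induction gives
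$$\partial(ry)=r\,\partial y+[\partial,r]y\in Q^{(j-b)}.$$
So $\partial(Q^j)\subseteq Q^{(j-b)}$. If $f\in Q^{(j)}$, choose $s\notin Q$ with $sf\in Q^j$. Then $s\,\partial f=\partial(sf)-[\partial,s]f\in Q^{(j-b)}$, again by induction. Hence $\partial f\in Q^{(j-b)}$.

In case (a), statement (2) is trivial, and so is (3) because $t$ must be $0$. Assume we are in case (b).

(2) Induct on $j$, the case $j=0$ being trivial. Adding one product at a time, we may assume that $g'=g+ry$ with $r\in\mathfrak m$ and $y\in\mathfrak m^j$. By the definition of $\delta$ and the binomial theorem,
$$\delta(g+ry)-\delta(g)\equiv\delta(ry)=\phi(r)\delta(y)+y^p\delta(r)\pmod{ry}.$$
This lies in $\mathfrak m^j$, because $\phi(r)\in\mathfrak m$ and, by induction, $\delta(y)\in\mathfrak m^{j-1}$.

(3) For $t\ge1$, the element
$$\delta(up^t)=\bigl(\phi(u)-p^{t(p-1)}u^p\bigr)\,p^{t-1}$$
is a unit times $p^{t-1}$. Iterate. ∎

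**Proof of Theorem 1.** Let $f\in Q^{(n)}$, $\partial\in D^b$ and $a+b<n$. Lemma 4(1) and (2) give $\delta^a(\partial f)\in\mathfrak m^{n-a-b}\subseteq\mathfrak m$. Thus $Q^{(n)}\subseteq M_n$.

We prove $M_n\subseteq Q^{(n)}$ by induction on $n$. Let $f\in M_n$, and take $\partial_\alpha$ and $F$ from Lemma 2. For $0<|\alpha|<n$ we have $\partial_\alpha f\in M_{n-|\alpha|}$, because $D^b\circ\partial_\alpha\subseteq D^{b+|\alpha|}$. By induction,
$$\partial_\alpha f\in\mathfrak m^{\,n-|\alpha|}\qquad(0<|\alpha|<n).$$

Take $C\subseteq B=S/\mathfrak m^n$ from Lemma 3, and choose $c_i\in C$ with $c_i\equiv x_i\pmod{\mathfrak m}$. Substitute $T=c-x$ in (1). Every term with $\alpha\neq0$ lies in $\mathfrak m^{n-|\alpha|}\mathfrak m^{|\alpha|}B=0$, so
$$F(c)=\sum_{|\alpha|<n}\partial_\alpha(f)\,(c-x)^\alpha=f\qquad\text{in }B.\tag{2}$$
Since $F$ has coefficients in $A$, the image of $f$ in $B$ lies in $C$.

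Suppose this image is nonzero. Then $f\equiv up^t\not\equiv0\pmod{\mathfrak m^n}$ for a unit $u\in S$ and some $t<n$. By Lemma 4(2),
$$\delta^t(f)\equiv\delta^t(up^t)\pmod{\mathfrak m^{n-t}}.$$
So $\delta^t(f)$ is a unit of $S$, by Lemma 4(3). But $f\in M_n$ gives $\delta^t(f)\in Q$, a contradiction. Hence $f$ is zero in $B$, that is, $f\in Q^{(n)}$. ∎

## 3. Complements

Finiteness was used above only to know that $K/k$ is finitely generated. It can be dropped by using the standard fact that every separable field extension is formally smooth [Mat, Theorem 26.9].

**Theorem 5.** *Let $A$ be any ring and $R$ any formally smooth $A$-algebra. Let $Q$ be a prime of $R$ lying over $\mathfrak q\subset A$, with residue field $K$ separable over $k=\operatorname{Frac}(A/\mathfrak q)$.*

* *If $\mathfrak q=0$, the formula of Theorem 1(a) holds.*
* *If $\mathfrak q=pA$ for a prime number $p$ and $\delta$ is a $p$-derivation on $R$, the formula of Theorem 1(b) holds.*

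*Proof.* Keep the conventions of Section 2. Only Lemma 3 needs a new argument, and it suffices to find an $A$-subalgebra $C\subseteq B$ that maps onto $K$ with kernel $pC$.

We construct $A_{\mathfrak q}$-subalgebras $B=C_0\supseteq C_1\supseteq\cdots$, each mapping onto $K$, with nilpotent kernels $\mathfrak n_i$. Given $C_i$, the $k$-algebra map $C_i/pC_i\to K$ has a section, since $K/k$ is formally smooth. Let $C_{i+1}$ be the preimage in $C_i$ of the image of this section. Then $\mathfrak n_{i+1}=pC_i$.

Put $C=C_n$. For $i<n$ we have $C_i=C+\mathfrak n_i$, so $\mathfrak n_{i+1}=pC+p\mathfrak n_i$. Hence $\mathfrak n_n=pC+p^n\mathfrak n_0=pC$. ∎

**Corollary 6** ([DGJ2, Theorems A and B]). *Use $\mathbb Z$-linear differential operators, and make no separability assumption.*

1. *The formula of Theorem 1(a) holds for every prime of $L[y_1,\dots,y_d]$, where $L$ is any field.*
2. *Let $V$ be a complete DVR with uniformizer $p$. The formula of Theorem 1(b) holds for every prime $Q\ni p$ of $R=V[y_1,\dots,y_d]$ and every $p$-derivation on $R$.*

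*Proof.* (1) Let $A$ be the prime field of $L$. Every field extension of $A$ is separable, so $L[y]$ is formally smooth over $A$ and Theorem 5 applies. Additive endomorphisms of $L[y]$ are automatically $A$-linear.

(2) Take $A=\mathbb Z$. Lemma 4 does not use smoothness. Lemma 3 holds by the proof of Theorem 5, since $k=\mathbb F_p$ is perfect. Formula (1) is used only in $S/\mathfrak m^n$, so it suffices to prove Lemma 2 with (1) read modulo $p^n$.

Write $V=\mathbb Z[X]/I$, let $x$ be the image of $X$, and put $E=\mathbb Z[X]/I^n$. Each $V/p^jV$ is formally smooth over $\mathbb Z/p^j$ [Mat, Theorems 26.9 and 28.10]. Hence the maps $E/p^jE\to V/p^jV$ have compatible sections $\sigma_j$. Indeed, $\sigma_1$ exists, and $\sigma_{j+1}$ is obtained by lifting $(\sigma_j,\mathrm{id})$ along the surjection
$$E/p^{j+1}E\longrightarrow E/p^jE\times_{V/p^jV}V/p^{j+1}V,$$
whose kernel is nilpotent.

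Compose $\sigma_j$ with $X\mapsto x+T$, take the coefficient of $T^\alpha$, and pass to the limit over $j$. This gives additive maps $\partial_\alpha:V\to V$ for $|\alpha|<n$, which we extend to $R$ coefficientwise. They satisfy the commutator formula in the proof of Lemma 2, so they have order at most $|\alpha|$. Thus
$$\partial_{\alpha,\beta}=\partial_\alpha\circ\tfrac1{\beta!}(\partial/\partial y)^\beta$$
has order at most $|\alpha|+|\beta|$, and $\partial_{0,0}=\mathrm{id}$.

For $f=\sum v_\gamma y^\gamma$, let $G_\gamma\in\mathbb Z[X]$ represent $\sigma_n(v_\gamma)$, and put $F=\sum G_\gamma(X)Y^\gamma$. Then
$$F(x+T,\,y+U)=\sum_{|\alpha|+|\beta|<n}\partial_{\alpha,\beta}(f)\,T^\alpha U^\beta\quad\text{in }(R/p^nR)[T,U]/(T,U)^n,$$
as required. ∎
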